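\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\al{\alpha}
\def\De{\Delta}
\def\La{\Lambda}
\def\ep{\varepsilon}
\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\K{\mathbf K}
\def\SS{\mathfrak S}
\def\RR{\mathscr R}
\def\EE{\mathscr E}
\def\CC{\mathscr C}
\def\one{\mathbf 1}
\def\ee{\mathbf e}
\def\dd{\textup{d}}

\begin{document}

\title{How often can we escape Thomae's relations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rhin and Viola conjectured that two irrational $_3F_2$-series with argument $1$ and integral parameters are rational multiples of each other only if one of Thomae's relations connects them. Sato found counter-examples, and Krattenthaler and Rivoal, then Chu and Wang, found infinite families of them. We prove that the conjecture is nevertheless true for almost all parameters. The number of series with parameters at most $N$ is of order $N^5$, and the number of those which take part in an exotic relation lies between constant multiples of $N^3\log N$ and $N^{3.155}$. The exponent is exactly $3$ if affine dimension growth holds for cubic fourfolds. We also prove that each series is related to only finitely many others.
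\end{abstract}

\maketitle

\section{Prelude: the problem and a summary of the results}

This article concerns the frequency of two-term relations between the series
$$
F(x)={}_3F_2\!\left[\begin{matrix}a,b,c\\ d,e\end{matrix};1\right],\qquad x=(a,b,c,d,e)\in\Z^5 .
$$
The ten linear forms
$$
a,\ b,\ c,\quad d-a,\ d-b,\ d-c,\quad e-a,\ e-b,\ e-c,\quad s=d+e-a-b-c
$$
will simply be called \emph{the forms}. We say that $x$ is \emph{admissible} if they are all positive at $x$, and we put $\|x\|=\max(d,e)$. In this case $F(x)$ is an irrational element of $\Q+\Q\zeta(2)$. Thomae's relations give a group $\SS$ of $120$ linear substitutions such that $F(gx)/F(x)\in\Q$ for $g\in\SS$. An admissible $x$ is \emph{exceptional} if $F(x')/F(x)\in\Q$ for some admissible $x'\notin\SS x$, of any size.

Rhin and Viola~\cite{RV} conjectured that no point is exceptional, and Sato~\cite{Sa} gave six counter-examples. Krattenthaler and Rivoal~\cite{KR} explained these by identities with three parameters, the main one being
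\begin{equation}\label{eq:KR}
{}_3F_2\!\left[\begin{matrix}\al+1,\ \beta+1,\ \gamma\\ 2\al+\beta+1,\,2\beta+\al+1\end{matrix};1\right]
=\frac{2(\al+\beta)}{2(\al+\beta)-\gamma}\,
{}_3F_2\!\left[\begin{matrix}\al,\ \beta,\ \gamma\\ 2\al+\beta+1,\,2\beta+\al+1\end{matrix};1\right].
\end{equation}
They left open the description of all relations. Chu and Wang~\cite{CW} found identities with four parameters, which have $q$-analogues~\cite{WG}. Ebisu and Iwasaki~\cite{EI} proved that no relation with a fixed difference $x'-x\ne0$ holds for all $x$. As $x'-x$ is arbitrary, this does not limit the number of exceptions, and we know of no earlier upper bound for it.

Let $\EE(N)$ be the number of exceptional $x$ with $\|x\|\le N$. The number of admissible ones is of order $N^5$.

\begin{theo}\label{th:main}
For every $\ep>0$ and all large $N$,
$$
N^3\log N\ \ll\ \EE(N)\ \ll_\ep\ N^{2+2/\sqrt3+\ep},\qquad 2+\frac2{\sqrt3}=3.1547\ldots
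$$
\end{theo}

So the conjecture holds for almost all parameters. In \eqref{eq:KR} the series depends linearly on three free integers, and Theorem~\ref{th:main} shows that three is the maximum for a family of exceptions. The proof uses the following finiteness statement (proved in Section~\ref{sec:fin}).

\begin{theo}\label{th:fin}
If $x,x'$ are admissible and $F(x')/F(x)\in\Q$, then $\|x'\|\ll\|x\|\log\|x\|$.
\end{theo}

The gap between the exponents in Theorem~\ref{th:main} has one source only. Call an affine variety of dimension $4$ a \emph{cylinder} if it is invariant under a $3$-dimensional space of translations. Let $Z\subset\mathbf A^{10}$ be a geometrically irreducible variety over $\Q$ of dimension $4$ which is not a cylinder. By Vermeulen's theorem~\cite[Theorem~1.2]{Ve} (for quadrics see also~\cite{BG}), the number of its integral points of height at most $B$ is
\begin{equation}\label{eq:DG}
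O_{\deg Z,\,\ep}(B^{3+\ep})\quad\text{if }\deg Z\ne3,\qquad O_\ep(B^{\theta+\ep})\quad\text{if }\deg Z=3,
\end{equation}
with $\theta=2+2/\sqrt3$. The expected value is $\theta=3$. What we prove in Section~\ref{sec:end} is the following.

\begin{theo}\label{th:theta}
If \eqref{eq:DG} holds for some $\theta\ge3$, then $\EE(N)\ll_\ep N^{\theta+\ep}$. In particular, $\theta=3$ implies $\EE(N)=N^{3+o(1)}$.
\end{theo}

The strategy is modelled on that of Pila and Zannier~\cite{PZ} and has two parts.

\medskip
(1) A relation amounts to an equation $\RR(x)=\RR(x')$, where $\log|\RR|$ has an expansion of Stirling type (Section~\ref{sec:stir}). If there are too many solutions, the determinant method produces an algebraic variety of dimension at least $4$ on which the two expansions agree to all orders (Section~\ref{sec:det}).

\medskip
(2) The logarithmic singularities of the expansions then force linear relations between $x$ and $x'$. If the variety has dimension at least $5$ or is a cylinder, these imply $x'\in\SS x$ (Sections~\ref{sec:five} and~\ref{sec:cyl}). The expansions diverge, so we carry out the analytic continuation over a non-archimedean field, where they converge.

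\section{Thomae's group and the remainder}\label{sec:thomae}

We take the facts up to \eqref{eq:IQ} from \cite[Sections~2--6]{KR}. The group $\SS$ is generated by the permutations of $a,b,c$, those of $d,e$, and the map $x\mapsto(a,d-b,d-c,d,d+e-b-c)$. It is the full permutation group of
$$
(y_1,\dots,y_5)=(d+e-b-c,\ d+e-a-c,\ d+e-a-b,\ d,\ e),
$$
and the forms are the numbers $\frac12\sum y_k-y_i-y_j$, $i<j$. Put
$$
f(x)=\sum_{n\ge0}\frac{\Gamma(a+n)\Gamma(b+n)\Gamma(c+n)}{n!\,\Gamma(d+n)\Gamma(e+n)}
$$
and $(h,i,j,k,l)=(a-1,\,d-a-1,\,e-b-1,\,b-1,\,s-1)$. For admissible $x$, the Rhin--Viola integral $I(x)$ equals $i!\,j!\,f(x)/(c-1)!$, and the coefficient of $\zeta(2)$ in it is $(-1)^{a+b+c+1}Q(x)$, where
\begin{equation}\label{eq:IQ}
\begin{split}
I(x)&=\int_0^1\!\!\int_0^1u^h\Big(\frac{1-u}{1-uv}\Big)^i\Big(\frac{1-v}{1-uv}\Big)^jv^k(1-uv)^l\,\frac{\dd u\,\dd v}{1-uv},\\
Q(x)&=\sum_n\binom i{n-h}\binom j{n-k}\binom n{c-1}\ge1 .
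\end{split}
\end{equation}
Let $q(x)$ be the coefficient of $\zeta(2)$ in $f(x)$, and define the \emph{remainder} by
$$
\RR(x)=f(x)/q(x)=\zeta(2)-r(x),\qquad r(x)\in\Q .
$$
Then $|\RR|=I/Q$, and $F(x')/F(x)\in\Q$ if and only if $\RR(x)=\RR(x')$.

The group $\SS$ is transitive on the forms. It has two orbits on pairs of forms: that of $\{a,b\}$, and that of $\{a,s\}$, which contains $\{a,d-a\}$. Ordering the $y_i$, we see that every orbit of points contains a \emph{reduced} point, meaning that
$$
a\le b\le c,\qquad b\le d-c\le e-c .
$$
We call $a,b,c,d-c,e-c$ the \emph{natural coordinates}. At a reduced point with positive forms, $d-a$ and $d-b$ are comparable to $d$, while $e-a$, $e-b$ and $s$ are comparable to $e$.

Let $\one=(1,1,1,1,1)$, and let $\ee_a,\dots,\ee_e$ be the unit vectors. We use the contiguous relations (see \cite[Section~2]{EI})
\begin{gather}
f(x+\ee_a)=af(x)+f(x+\one),\qquad f(x-\ee_d)=(d-1)f(x)+f(x+\one),\label{eq:c1}\\
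(s-2)f(x+2\cdot\one)+(de-ab-bc-ca-a-b-c-1)f(x+\one)=abc\,f(x),\label{eq:c2}
\end{gather}
and the analogues of \eqref{eq:c1} for $b,c,e$. Since $\zeta(2)$ is irrational, they also hold for $q$ at admissible arguments. If $\min(a,b,c)=0$, the right-hand side of \eqref{eq:c2} has a rational limit, so \eqref{eq:c2} holds for $q$ with right-hand side $0$.

\begin{lem}\label{lem:mono}
\emph{(i)} The multiset of the values of the forms determines the orbit of $x$.

\emph{(ii)} If all forms are non-negative at $y\in\Z^5\setminus\{0\}$, then $|\RR(x+y)|<|\RR(x)|$.

\emph{(iii)} For fixed $c,d,e$ and $a+b$, the number $|\RR(x)|$ increases strictly with $|a-b|$.
\end{lem}

\begin{proof}
(i) This is due to Selfridge and Straus~\cite{SS}. The forms are the sums $w_i+w_j$, where $w_i=\frac14\sum y_k-y_i$. Their $n$-th power sum is $(5-2^{n-1})\sum w_i^n$ plus a polynomial in lower power sums.

(ii) The integrand in \eqref{eq:IQ} decreases. With $o=(1,1,1,2,2)$, the inequality $\binom{m+m'}{n+n'}\ge\binom mn\binom{m'}{n'}$ and one non-zero term of $Q(o+y)$ give $Q(x+y)\ge Q(x)$.

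(iii) Let $a>b$, $t=f(x+\one)/f(x)>0$ and $t^*=q(x+\one)/q(x)$. We have $a+t^*=q(x+\ee_a)/q(x)<0$. Hence
$\RR(x+\ee_a)/\RR(x+\ee_b)=\frac{a+t}{b+t}\cdot\frac{b+t^*}{a+t^*}>1$.
\end{proof}

\section{Proof of Theorem~\ref{th:fin} and of the lower bound}\label{sec:fin}

\begin{proof}[Proof of Theorem~\ref{th:fin}]
Consider three admissible points of size at most $X$ and mutual distances at most $M$. Form a base point from their smallest upper and largest lower parameters. By $O(M)$ applications of \eqref{eq:c1} and \eqref{eq:c2}, the three values of $f$ are combinations of the values at the base point and at its translate by $\one$. So the three integrals $I$ satisfy a non-trivial linear relation of logarithmic height $O(M\log X)$.

At $o+n(0,0,0,0,1)$ and $o+n(0,0,1,1,1)$ we have $Q=1$. After a cyclic permutation of $h,i,j,k,l$, which preserves $I$ \cite{RV}, the integrals are $\iint\frac{(uv)^n}{1-uv}$ and $J_n=\iint\frac{u^n(1-v)^n}{1-uv}$. Termwise integration gives $J_n+J_{n-1}=2/n^2$. The values of $r$ at these points are therefore
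\begin{equation}\label{eq:sums}
\sum_{m\le n}m^{-2}\qquad\text{and}\qquad2\sum_{m\le n}(-1)^{m-1}m^{-2}.
\end{equation}

We may assume $x'$ reduced. Put $M=\min(d',e'-c')$. Then $x'$ is within $O(M)$ of one of these points, for some $n$. Apply the linear relation to $x'$ and the points with indices $n$ and $n+1$. It shows that $r(x')$ differs from a sum \eqref{eq:sums} by a rational number of logarithmic height $O(M\log\|x'\|)$. In the same way, with $n=0$, the number $r(x)$ has logarithmic height $O(\|x\|\log\|x\|)$. Every odd prime in $(n/2,n]$ divides the denominators in \eqref{eq:sums}, so $r(x)=r(x')$ gives
$$
\|x'\|\ll\|x\|\log\|x\|+M\log\|x'\| .
$$
The term of $Q(x')$ with index $\lfloor(c'+d'-3)/2\rfloor$ is $\gg2^{M/4}$, whence $|\RR(x')|\ll2^{-M/4}$. On the other hand \eqref{eq:IQ} gives $-\log|\RR(x)|\ll\|x\|$. Thus $M\ll\|x\|$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of the lower bound]
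We have $f(x+\ee_a+\ee_b)=abf(x)+(a+b+1)f(x+\one)+f(x+2\cdot\one)$. Eliminating the last term by \eqref{eq:c2}, we obtain
\begin{equation}\label{eq:quad}
F(x+\ee_a+\ee_b)=\frac{s+c-2}{s-2}\,F(x)\qquad\text{if}\quad(d-a-b-1)(e-a-b-1)=ab .
\end{equation}
This contains \eqref{eq:KR} and is a Thomae transform of \cite[Theorem~10]{CW}. The two points lie in different orbits, since the sums of their forms differ. Let $Y\le\sqrt N$ be a power of $2$. Take coprime $u,v\in(Y,2Y]$, any $m,n\in(N/20Y,N/10Y]$ and any $c\in[1,N/20]$, and put
$$
a=mu,\quad b=nv,\quad d=a+b+1+mv,\quad e=a+b+1+nu .
$$
This gives $\gg N^3\log N$ distinct exceptional points.
\end{proof}

\section{A Stirling series for the remainder}\label{sec:stir}

From now on we use $z=x-\frac12(1,1,1,2,2)$, and $a,\dots,e,s$ refer to $z$. This shift lowers every form by $\frac12$ and commutes with $\SS$. Put
$$
\psi=de-ab-bc-ca,\qquad p=abcs,\qquad\De=\psi^2+4p,\qquad\omega=\tfrac12(\psi+\sqrt\De).
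$$
One checks on the generators that $\De$ is invariant under $\SS$. At reduced points with positive forms,
\begin{equation}\label{eq:pos}
\psi\ge de/4,\qquad0\le p\ll\psi^2 .
\end{equation}

\begin{lem}\label{lem:plane}
In characteristic $0$, the quartic $\De$ vanishes on no linear space of dimension $3$.
\end{lem}

\begin{proof}
Suppose it does. If a form vanishes on the space, we may take it to be $a$. Then the non-degenerate quadratic form $de-bc$ vanishes there, which is impossible. Otherwise $a,b,c,s$ are proportional in pairs, since $-4p=\psi^2$. The space then contains a non-zero vector with $a=b=c=s=0$, and there $\De=d^4\ne0$.
\end{proof}

The polynomial $t(t+d)(t+e)-(t+a)(t+b)(t+c)=st^2+\psi t-abc$ has the roots $t_+=abc/\omega$ and $t_-=-\omega/s$. Let $j$ run through $0,a,b,c,d,e$. Put $\nu_j=1$ for $j=a,b,c$, and $\nu_j=-1$ otherwise, and
$$
u_j=\frac{j+t_+}{j+t_-},\qquad\varphi=\sum_j\nu_j\,j\log u_j .
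$$
Constant factors inside the logarithms will not matter; at real points we take absolute values. We have $u_0u_du_e=u_au_bu_c$, and
\begin{equation}\label{eq:u}
u_j=-\frac{s(j+t_+)^2}{j(d-j)(e-j)}\ \ (j=a,b,c),\qquad
u_j=\frac{s(j+t_+)^2}{(j-a)(j-b)(j-c)}\ \ (j=0,d,e).
\end{equation}
For either root $t$ we have $\sum\nu_j\,j\,\dd\log(j+t)=-\dd s$. With $T=t_+-t_-$ we therefore have
\begin{equation}\label{eq:euler}
\sum_j\nu_j\,j\,\dd\log u_j=0,\qquad j+t_-=\frac T{u_j-1}.
\end{equation}
The first formula gives $\dd\varphi=\sum\nu_j\log u_j\,\dd j$. The second shows that the $u_j$ determine $z$ up to a scalar. Differentiating it, we find that the Hessian of $\varphi$ is
\begin{equation}\label{eq:hess}
-\frac1T\sum_j\nu_j(j+t_+)(j+t_-)\,(\dd\log u_j)^2 .
\end{equation}
If all forms and $\sqrt\De$ are positive, then only the coefficient with $j=0$ is negative.

\subsection*{The formal series}
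By \eqref{eq:c2}, the function $w_f=(s-\frac12)f(x+\one)/f(x)$ and its analogue $w_q$ satisfy
\begin{equation}\label{eq:ric}
w(z)\big(\psi(z+\one)-\tfrac14+w(z+\one)\big)=p(z+\tfrac12\one).
\end{equation}
This equation has unique formal solutions $w_\pm=st_\pm+\cdots$, whose terms are homogeneous elements of $\Q[z,\De^{-1/2}]$ of decreasing degrees.

\begin{lem}\label{lem:cf}
Let $x$ be admissible, with natural coordinates within $1\%$ of those of a reduced point, and let $d$ be large. Suppose that $\hat w_\pm=st_\pm+o(\psi)$ satisfy \eqref{eq:ric} up to $O(\delta\psi^2)$ at the points $z+n\one$, $|n|\le\log^2d$. Then $w_f-\hat w_+$ and $w_q-\hat w_-$ are $O_A((\delta+d^{-A})\psi)$ at $z$, for every $A$.
\end{lem}

\begin{proof}
Both $\psi(z+\one)-\frac14+w_f(z+\one)$ and $-w_q(z)$ are positive. By \eqref{eq:ric}, the first is obtained from its value at $z+\one$, and the second from its value at $z-\one$, by a map $X\mapsto\psi'+p'/X$. Here $\psi'\sim\psi$ and $0\le p'\ll\psi^2$, as in \eqref{eq:pos}. On $X\ge\psi/2$ these maps contract logarithmic distances by a fixed factor, and their values are comparable to $\psi$. Iterate about $\log^2d$ times. If the second iteration leaves the admissible region, it does so with $p'=0$, and it stops there, by the observation after \eqref{eq:c2}.
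\end{proof}

In particular, $w_\pm$ are the asymptotic expansions of $w_f,w_q$ in a narrow $\SS$-stable cone around $(1,1,1,2,2)$. (For leading asymptotics along fixed directions, compare~\cite{EI2}.) So identities satisfied by $w_f,w_q$ hold formally for $w_\pm$. For $j\ne0$ put $\lambda_j=(j+\frac{1+\nu_j}4)(s-\frac12)$. By \eqref{eq:c1}, the ratio $\RR(x+\nu_j\ee_j)/\RR(x)$ has the expansion
$$
\rho_j=\frac{\lambda_j+w_+}{\lambda_j+w_-}=u_j+\cdots .
$$
The determinants of the contiguity matrices \cite[Section~3]{EI} give
\begin{equation}\label{eq:cas}
(\lambda_j+w_+)(\lambda_j+w_-)\,\frac{(w_+-w_-)(z+\nu_j\ee_j)}{(w_+-w_-)(z)}
=-\nu_j\prod_{\al(\ee_j)\ne0}\al(z+\tfrac12\nu_j\ee_j),
\end{equation}
a product over four forms.

Let $D_j=\nu_j\partial/\partial j$ and $G_j=D_j(\exp D_j-1)^{-1}\log\rho_j$. The $\log\rho_j$ are the expansions of the differences of a single function, so $D_iG_j=D_jG_i$. Thus the $G_j$ are the components of a closed differential, which is $\SS$-invariant because $\RR$ is.

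Its part of degree $-1$ vanishes. Indeed, in the variable $y=z+\frac12\one$, and with $\sqrt\De$ regarded as even, \eqref{eq:ric} gives $w_-(y)=-p(y)/w_+(-y)$. So the expansion $w_+/w_-$ of $\RR(x+\one)/\RR(x)$ is even in $y$. The part in question therefore annihilates $\one$, and the orbit $\SS\one$ generates $\Z^5$.

Integrating by Euler's formula, we obtain a series
$$
\La=\varphi+\sum_{n\ge1}\varphi_n,\qquad\La(z+\nu_j\ee_j)-\La(z)=\log\rho_j ,
$$
where $\varphi_n\in\Q(z)\sqrt\De$ is homogeneous of degree $-n$, and $\dd\La$ is $\SS$-invariant. We compare it with Stirling's series $\al\log\al-\al+\sum_{n\ge1}\beta_n\al^{-n}$, whose forward difference is $\log(\al+\frac12)$.

\subsection*{Convergence}
Fix a non-principal ultrafilter on the integers $N$. Let $\K$ be the field of complex sequences $(\xi_N)$ which are $N^{O(1)}$ along the ultrafilter, modulo those which are $O(N^{-A})$ for all $A$. Its absolute value is $|\xi|=\lim|\xi_N|^{1/\log N}$. This is the complexification of Robinson's real closed field. It is non-archimedean, algebraically closed and spherically complete~\cite{Lu}, of residue characteristic $0$. For elements of $\K$, such as $N$ itself, bars always denote this absolute value, and a tilde denotes reduction. We use basic facts on affinoids~\cite{BGR}.

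\begin{prop}\label{prop:loc}
Let $B\subset\K^5$ be a closed ball of radius $r$ on which $\De$ has no zero, and let $R=r\min(1,|\De|/\sup_B|\psi|^2)$. Fix $\sqrt\De$ on $B$. There are signs $\sigma_\al$, for the forms $\al$ having a zero in $B$, such that the Hessian of $\varphi-\sum\sigma_\al\,\al\log\al$ and the functions $\varphi_n-\sum\sigma_\al\beta_n\al^{-n}$ are analytic on $B$. The latter are bounded by $R^{-n-1}\sup_B|z|$.

At a common zero of two forms, their signs are equal if the pair is in the orbit of $\{a,b\}$, and opposite otherwise.
\end{prop}

\begin{proof}
Homogenise all formulae by a variable $\hbar$, so that shifts by $\one$ become shifts by $\hbar\one$. We work on $B\times\{|\hbar|\le R'\}$ with $R'<R$. With $w=st_\pm+v$, equation \eqref{eq:ric} reads $\pm\sqrt\De\,v=-v^2+\cdots$. The omitted terms are at most $|\De|R'/R$, because a shift changes an analytic function by at most $R'/r$ times its norm. For the same reason the equation is a contraction on $|v|\le|\sqrt\De|R'/R$. So the $w_\pm$ are analytic, and $w_+-w_-$ is a unit.

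By \eqref{eq:cas} and unique factorisation, $\rho_j$ is a unit times $\prod\al(z+\frac12\hbar\nu_j\ee_j)^{\pm1}$. Each linear factor contributes to $G_j$ the derivative of a Stirling series, with a sign. This sign does not depend on $j$, since the Hessian of $\varphi$ is symmetric. The unit contributes a constant and an analytic function of norm at most $1$. Cauchy's estimate in $\hbar$ and Euler's formula give the bound. Finally, on the sheet $\sqrt\De=\psi$ over $p=0$, formula \eqref{eq:u} gives $\sigma_a=\sigma_b=1$ and $\sigma_s=-1$. All signs change on the other sheet.
\end{proof}

\section{Where can many exceptions lie?}\label{sec:det}

In Sections~\ref{sec:det}--\ref{sec:end} we suppose that the conclusion of Theorem~\ref{th:theta} is false. Then for some $\eta>0$ and infinitely many $N$ there are at least $N^{\theta+\eta}$ reduced exceptional points with $N/2<\|x\|\le N$. We take the ultrafilter on these $N$. A sequence of finite sets is \emph{large} if it has at least $N^{\theta+\eta'}$ elements for some $\eta'>0$.

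By Theorem~\ref{th:fin}, the reduced points with a given remainder are finite in number. Permute them cyclically. This gives a large set $S$ of pairs $(z,z')$ with $\RR(x)=\RR(x')$ and $x'\notin\SS x$, on which \emph{both projections $\pi,\pi'$ are injective}. Moreover $|e|=|e'|=|N|$.

We pass to a large subset contained in a box in which each of the ten natural coordinates varies by at most $1\%$. If $|a|=1$, we may also assume that $a$ is constant on $S$, and we call it \emph{frozen}; likewise for $a'$. Since $S$ has more than $N^3$ elements by a power of $N$, we have
\begin{equation}\label{eq:bd}
|b|>1,\qquad|d|>|N|^{1/2}
\end{equation}
on both sides. So every form that is not frozen has absolute value greater than $1$.

By \eqref{eq:pos}, Proposition~\ref{prop:loc} applies around every point of the box with some $R=r>1$. Hence $\La$ converges there, provided that we omit the constant terms $\beta_na^{-n}$ when $a$ is frozen, as we always shall.

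Among the sequences of irreducible complex varieties of bounded degree which contain a large subset of $S$, choose one, $Z$, of least dimension $m$. Replace $S$ by $S\cap Z$. Then
\begin{equation}\label{eq:min}
\text{a hypersurface of bounded degree contains $Z$, or at most $N^{\theta+o(1)}$ points of $S$.}
\end{equation}
By \eqref{eq:min} and Cramer's rule, the ideal of $Z$ is generated by integral polynomials of bounded degree and height $N^{O(1)}$. So $Z$ is defined over $\Q$, and it also defines an irreducible variety over $\K$. A variety of dimension $3$ and bounded degree contains at most $N^{3+o(1)}$ of our points. Hence both projections of $Z$ have dimension at least $4$.

\begin{prop}\label{prop:id}
There is a smooth point $P\in Z(\K)$, given by a sequence of points of $S$, near which $\La(z)-\La(z')$ is constant on $Z$.
\end{prop}

\begin{proof}
We use the determinant method~\cite{BP} in the following form. Given $\ep>0$, there are $D$ and $A_0$ such that the integral points of $[-N^2,N^2]^m$ within $N^{-A_0}$ of a semi-algebraic set $W$ of dimension less than $m$ lie on $O(N^\ep)$ hypersurfaces of degree $D$. Only the implied constant depends on the complexity of $W$. Indeed, the Yomdin--Gromov parametrisation cuts the relevant part of $W$ into $O(N^\ep)$ pieces, on each of which all interpolation determinants of degree $D$ are less than $\frac12$ in modulus; see \cite[Section~6]{PW}. Moving the points by $N^{-A_0}$ changes these determinants by less than $\frac12$. (Compare~\cite{Ha}.)

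Let $\La_J$ be $\La$ truncated after $\varphi_J$. By Proposition~\ref{prop:loc} and Lemma~\ref{lem:cf}, unit steps fixing the frozen coordinates change $\log|\RR|$ and $\La_J$ by the same amount, up to $O(N^{C-J/C})$. Here and below $C$ does not depend on $J$. Sum along paths. For a suitable constant, the function $g_J=\La_J(z)-\La_J(z')-\text{const}$ is then $O(N^{C-J/C})$ on $S$.

Choose $m$ coordinates which are local coordinates at the generic point of $Z$, and let $\partial_1,\dots,\partial_m$ be the corresponding derivations. By \eqref{eq:min} we may assume that the Jacobian minor in their denominators is non-zero on $S$, hence at least $1$ in modulus. We claim, for every multi-index $\gamma$ and every $A$, that if $J$ is large then $\partial^\gamma g_J=O(N^{-A})$ at all but $o(\#S)$ points of $S$.

Assume the claim for $\gamma$. Consider the points at which $\partial^\gamma g_J=O(N^{-A'})$ while $\partial_i\partial^\gamma g_J$ exceeds $N^{-A}$ in modulus. Cut the box into $N^{O(\ep)}$ boxes of relative size $N^{-\ep}$. On each of them, a Taylor polynomial $g^*$ of bounded degree approximates $g_J$ and the derivatives concerned to within $N^{-A'}$. We have $\partial_i^2\partial^\gamma g^*=O(N^C)$ within distance $N^{-C}$ of $S$. If $A'$ is large, each of our points is therefore within $N^{-A_0}$ of a real zero of $\partial^\gamma g^*$ on $Z$, and this rational function is not identically zero. So the points lie on $N^{O(\ep)}$ hypersurfaces in the chosen coordinates. By \eqref{eq:min}, their number is $o(\#S)$ if $\ep$ is small. This proves the claim by induction.

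A diagonal choice now gives a point $P$ at which all derivatives of $\La(z)-\La(z')$ along $Z$ vanish in $\K$.
\end{proof}

\section{Varieties of dimension at least five}\label{sec:five}

\begin{prop}\label{prop:five}
If $m\ge5$, then $Z$ is a linear space.
\end{prop}

We need a classical lemma of Ostrowski type; compare Ax~\cite{Ax}.

\begin{lem}\label{lem:ax}
\emph{(i)} Let $K\subset K'$ be differential fields with the same constants, and let $\ell\in K'^n$ have its derivatives in $K^n$. If $Y\in K^n$ and $Y\cdot\ell\in K$, then $Y$ is a $K$-linear combination of constant vectors $\xi$ with $\xi\cdot\ell\in K$.

\emph{(ii)} Let $v_1,\dots,v_n$ be non-zero rational functions on an irreducible variety over an algebraically closed field of characteristic $0$. If $\xi$ is constant and $\xi\cdot\dd\log v$ is exact, then $\xi$ lies in the span of the $k\in\Z^n$ for which $v^k$ is constant.
\end{lem}

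\begin{proof}
(i) The space of all such $Y$ is stable under the derivations, so its reduced echelon basis is constant. (ii) Take residues on a normal projective model.
\end{proof}

Write $Y=(z,z')$. Let $v$ be the vector of the ten functions $u_j(z)^{\nu_j}$, $u_j(z')^{-\nu_j}$ ($j\ne0$), and let $\ell=\log v$. Then $\varphi(z)-\varphi(z')=Y\cdot\ell$.

Let $U$ be the affinoid of the points $Y$, with both square roots, at which the following functions have the same absolute values as at $P$, on both sides: the forms; $d$, $e$, $\De$, $\omega$; the $j\omega+abc$ for $j\ne0$; and finitely many non-negative rational combinations of the forms, to be chosen below. Each is a polynomial in the natural coordinates and $\sqrt\De$. By \eqref{eq:pos}, its value at $P$ is as large as each of its monomials. So the reduction $\tilde U$ is open in a finite cover of $\mathbf A^{10}$, the coordinates being the natural ones divided by their values at $P$. The series $\sum\varphi_n$ converges on $U$, and $v/v(P)$ has a reduction $\tilde v$.

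\begin{lem}\label{lem:fib}
On $\tilde U$, the value of $\tilde v$ determines $\tilde z$ and $\tilde z'$, each up to a scalar.
\end{lem}

\begin{proof}
Fix the leading term of $T$; we have $|T|=|d|$. For $j\ne e$ we have $|j+t_\pm|\le|d|$, so no cancellation occurs in $u_j-1$. Thus \eqref{eq:euler} gives the leading terms of these $j+t_\pm$. Since $|t_+|\le|a|$, we get those of $a,b,c,d$. Then come $s=-abc/(t_+t_-)$ and $e=s+a+b+c-d$, and then $d-a$, $d-b$, $e-a$, $e-b$, $e+t_+$, all without cancellation. Finally \eqref{eq:u} gives $d-c$ and $e-c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
Take the closure of $\{(Y,h):Y/h\in Z\}$, adjoin the two square roots, and let $\mathscr Z$ be the normalisation. Each component of $h=0$ covers a cone of dimension $m$. Suppose that a projection of such a cone is dense in a rational linear space which contains no real point with positive forms. Then a non-trivial non-negative rational combination of the forms vanishes on it, and we include this combination in the definition of $U$.

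Let $\mathscr U$ be the connected component through $(P,1)$ of the part of $\mathscr Z$ over $U\times\{|h|\le1\}$. Its affinoid algebra is a domain; let $K$ be the fraction field. By Proposition~\ref{prop:id} and homogeneity, we have near $(P,1)$
\begin{equation}\label{eq:h}
Y\cdot\ell+\sum_{n\ge1}h^{n+1}\big(\varphi_n(z)-\varphi_n(z')\big)=\text{const}\cdot h .
\end{equation}
By Lemma~\ref{lem:ax}(i), $Z$ lies in the space $E=\{\xi\in\K^{10}:\xi\cdot\ell\in K\}$.

\smallskip
\emph{Step 1: $h$ has a zero on $\mathscr U$.} Suppose not, and let $r=\min|h|$. The part of $\mathscr U$ where $|h|\le r$ is finite over $U\times\{|h|\le r\}$. So a component $\CC$ of its reduction has closed image in $\tilde U\times\mathbf A^1$, and this image misses $\tilde U\times\{0\}$. Hence $\CC\to\tilde U$ has finite fibres. Also $\dim\CC=m+1\ge6$. Let $L$ be the span of the $k\in\Z^{10}$ for which $\tilde v^k$ is constant on $\CC$.

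We claim that $E\subset L$. The component $\CC$ defines an absolute value on $K$. The completion $\hat K$ is a finite unramified extension of a completed rational function field with the Gauss norm. So its partial derivations have norm at most $1$ and reduce to those of $\CC$. If $\tilde v^k$ is constant, the logarithmic series shows that $k\cdot\dd\log v$ is exact in $\hat K$. If the claim were false, we would thus have $\xi\cdot\dd\log v=\dd g$ with $g\in\hat K$ and $\xi$ of norm $1$ in a rational complement of $L$. By spherical completeness we may subtract from $g$ a nearest constant. Then $|g|\le1$, since otherwise a multiple of $g$ would reduce to a non-constant function with zero differential. Now $\tilde\xi\cdot\dd\log\tilde v=\dd\tilde g$ contradicts Lemma~\ref{lem:ax}(ii).

So $Z\subset L$, and $\dim L\ge\dim\CC$. By Lemma~\ref{lem:fib},
$$
10-\dim L\ge\dim\tilde v(\CC)\ge\dim\CC-2 .
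$$
Hence $\dim\CC=\dim L=6$, and the fibres of $\tilde v$ have dimension $2$. The closure of the image of $\CC$ is thus a linear space, stable under separate scalings of $\tilde z$ and $\tilde z'$. It is therefore a product, and so $L=L_1\times L_2$. One factor has dimension at most $3$. This is impossible, since both projections of $Z$ have dimension at least $4$.

\smallskip
\emph{Step 2: linear relations.} Now let $\CC$ be a component of $h=0$ which meets $\mathscr U$, with function field $K_0$. Let $L$ be the span of the $k$ for which $v^k$ is constant on $\CC$. Take a general point of $\CC$ in $\mathscr U$, and algebraic local coordinates there, one of which, $\tau$, defines $\CC$.

For $\xi\in E$, the element $\xi\cdot\ell$ of $K$ has differential $\xi\cdot\dd\log v$. At the new point it therefore agrees up to a constant with a local branch of $\xi\cdot\log v$. So \eqref{eq:h} gives $Y\cdot\log v\in K_0((\tau))$. Since $\log v-\log v|_\CC\in K_0[[\tau]]$, we also have $Y\cdot\log v|_\CC\in K_0((\tau))$. Apply Lemma~\ref{lem:ax} to each coefficient of $Y$ in $\tau$. We obtain $Z\subset L$.

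\smallskip
\emph{Step 3: $Z=L$.} Otherwise $3\le\dim v(\CC)\le\dim L^\perp\le4$. Let $\CC_1,\CC_2$ be the projections of $\CC$, and $T_1,T_2$ those of $L^\perp$. Then $\CC_i\subset T_i^\perp$, for the following reason. If $\dim v(\CC)=\dim L^\perp$, then $\dd\ell$ maps a general tangent space onto $L^\perp$, and we use the first formula in \eqref{eq:euler}. If not, the fibres of $v$ have dimension $2$, so the cone is stable under separate scalings, and we use that it lies in $L$.

It follows that $\dim\CC_i-1\le\dim T_i\le5-\dim\CC_i$. As $m\ge5$, one of the $\CC_i$ has dimension $3$ and is dense in the rational space $T_i^\perp$. The Hessian of $\varphi$ vanishes on this space, while $\dd\log u$ has rank $2$ on it. By the choice of $U$, the space contains real points with positive forms. At a general one, the form \eqref{eq:hess}, of signature $(5,1)$, would have a real totally isotropic plane. This is absurd.
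\end{proof}

\section{Linear spaces and cylinders}\label{sec:cyl}

\begin{prop}\label{prop:cyl}
The variety $Z$ is neither an affine linear space nor a cylinder.
\end{prop}

Suppose the contrary. Let $Z_0$ be the space of translations preserving $Z$. It is real, of dimension $k\ge3$. Let $H$ and $H'$ be the Hessians of $\La$ at $z$ and $z'$, pulled back to quadratic forms on $Z_0$. Their squares do not depend on the choice of $\sqrt\De$, and
\begin{equation}\label{eq:HH}
H(z)^2=H'(z')^2
\end{equation}
on $Z$ near $P$.

Call a point \emph{good} if one of its images under $\SS$ is the centre of a ball as in Proposition~\ref{prop:loc}, with $R>1$, in which only a frozen form can vanish. Identity \eqref{eq:HH} propagates along any connected affinoid on which $z$ and $z'$ are uniformly good. We shall continue it to infinity and then compare poles.

\subsection*{Step 1: two norms}
For $\xi\in Z_0$ put $\|\xi\|_P=\max_\al|\al(\pi\xi)/\al(\pi P)|$, and define $\|\xi\|'_P$ in the same way with $\pi'$. The maxima may be taken over the natural coordinates. Let $\mathbf D$ be the intersection of the two unit balls. Identity \eqref{eq:HH} holds on the connected affinoid in $P+\mathbf D$ on which the forms and $\De$ keep their absolute values. We show that the two norms are equal.

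If not, then, exchanging the sides if necessary, there is a real $\xi$ with $\|\xi\|_P<1=\|\xi\|'_P$. We can also arrange that the image of $\tilde{\mathbf D}$ on the second side has dimension at least $2$. Indeed, if it has dimension $1$, then its kernel has dimension at least $2$ and injects into the first side, and we exchange the sides again.

Move $P$ by a real vector of $\mathbf D$, changing the forms by less than $1\%$, to a point $P_1$ at which the ratios $\al(\pi'\xi)/\al(\pi'P_1)$ do not all have the same residue. Scale $\xi$ so that these ratios lie in $[-1,1]$ and one of them is $-1$.

On the line $P_1+t\xi$, the function $H$ is analytic for $|t|\le1$. Identity \eqref{eq:HH} extends to a thin annulus $\rho<|t-1|<1$. So $H'(\xi)\,\dd t$ and $tH'(\xi)\,\dd t$ have no residue on this annulus, or on its double cover. The $\varphi_n$ contribute to neither residue. Let $o(\cdot)$ denote the order in $t-1$ on the annulus, and drop the primes. By \eqref{eq:euler}, the vanishing of both residues means that $\sum\nu_j\,j\,o(u_j)=0$ at every point of the line.

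At the real points $t<1$ of the annulus all forms are positive. If $\rho$ is close to $1$, one element of $\SS$ makes all these points reduced. Then \eqref{eq:u} shows that $u_a,\dots,u_e$ have the absolute values of
$$
\frac ad,\qquad\frac bd,\qquad\frac{ce}{(d-c)(e-c)},\qquad\frac e{d-c},\qquad\frac e{e-c}.
$$
Our relation becomes
$$
a\,o\Big(\frac ad\Big)+b\,o\Big(\frac bd\Big)+c\,o\Big(\frac ce\Big)+(d-c)\,o\Big(\frac{d-c}e\Big)+(e-c)\,o\Big(\frac{e-c}e\Big)=0 .
$$
The natural coordinates have orders $0$ or $1$, and both values occur. If $o(d)=o(e)$, the terms have one sign and are not all zero. If $o(d)\ne o(e)$, then $|d|<|e|$ and the last term vanishes. The terms of the largest absolute value, $|d|$, then come from $c$ or $d-c$, and they have the same coefficient $o(d/e)\ne0$. Both cases are contradictory.

So the norms are equal. In particular, $\pi$ and $\pi'$ are injective on $Z_0$.

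\subsection*{Step 2: continuation to infinity}
We argue on the first side; the second is the same. Let $D=\sup_{\pi\mathbf D}|\De|$. We claim that
\begin{equation}\label{eq:D}
D>|N|^2,\qquad\text{and}\qquad D>|N|^3\ \text{ if $a$ is frozen.}
\end{equation}
If $k$ is the number of natural coordinates that are not frozen, then $D=|de|^2$, and \eqref{eq:bd} applies.

Otherwise $k\le4$. Choose $k$ natural coordinates which compute the norm on $Z_0$, and let $X_1\ge\dots\ge X_k$ be their absolute values at $P$. Fixing these coordinates leaves a point of $Z$ if $Z$ is linear. If it is not, then $k=3$, and there remains an irreducible curve of degree at least $2$, which has at most $N^{1/2+o(1)}$ points of $S$ by~\cite{Pi}. So $X_1X_2X_3X_4>|N|^3$ or $X_1X_2X_3>|N|^{5/2}$, respectively. In both cases $X_3>|N|^{1/2}$. The set $\pi\mathbf D$ contains a ball of radius $X_3$ in a space of dimension $3$. Lemma~\ref{lem:plane}, over the residue field, gives $D\ge X_3^4>|N|^2$.

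If moreover $a$ is frozen, then $k=3$ and $\De=(de-bc)^2$ on $\pi Z_0$. The set $\pi\mathbf D$ contains orthogonal vectors of lengths $X_1,X_2,X_3$, and the reduction of $de-bc$ has rank at least $2$ on any $3$-dimensional space in $a=0$. Hence $D\ge(X_2X_3)^2>|N|^3$. This proves \eqref{eq:D}.

Next we claim that on each polydisc $P+t\mathbf D$, for some $g\in\SS$, the Gauss norms of $(\psi\circ g)^2$ and $p\circ g$ are at most that of $\De$. For $|t|\le1$ take $g=1$. For $|t|>1$, the normalised reductions of the forms are polynomials of degree at most $1$, and three of them have independent linear parts. So some non-constant one is shared, up to scalars, by at most three forms.

A sum of one, two or three distinct forms is not divisible by $2$: the forms are distinct modulo $2$, and they all equal $1$ at $(1,1,1,2,2)$. The factors of $p$ are the forms which are odd at $\one$, and $\SS\one$ generates $\Z^5$. So some $p\circ g$ has an odd number of factors among our forms. Its reduction is not a square, and no cancellation occurs in $\De=(\psi\circ g)^2+4p\circ g$. This proves the claim.

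Now choose $\xi\in\mathbf D$ with general reduction, so that on the line $P+t\xi$ all these polynomials have the same Gauss norms as on the polydiscs. For every zero $t_i$ of a form or of $\De$, on either side, remove the disc $|t-t_i|<|t_i|$. On the remaining connected set, the forms and $\De$ attain their Gauss norms. In particular,
$$
|z|\le|N|\max(1,|t|),\qquad|\De|\ge D\max(1,|t|)^4 .
$$
Move $z$ by at most $r$, with $r>1$ close to $1$. By \eqref{eq:D}, $\psi\circ g$ changes by less than $|\De|^{1/2}$. Also $p\circ g$ changes by less than $|\De|$: the factors which are not frozen exceed $r$, and a frozen factor contributes at most $r|z|^3$. So the points of our set are uniformly good, and \eqref{eq:HH} holds near $t=\infty$.

The same is true for nearby choices of $P\in Z$ and $\xi$. By Proposition~\ref{prop:loc}, a form which vanishes on $\pi Z_0$ gives no pole of $H$. The coefficients of the expansion in $1/t$ are therefore polynomials in the base point. For suitable square roots we conclude that
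\begin{equation}\label{eq:far}
H(\pi Y+\pi\xi)=H'(\pi'Y+\pi'\xi)\qquad\text{for all }Y\in Z,
\end{equation}
as formal series of homogeneous functions of $\xi\in Z_0$.

\subsection*{Step 3: comparison of poles}
If $Z$ is linear, replace it by a general $4$-dimensional affine subspace through $P$, and $Z_0$ by a general $3$-dimensional space of its translations. In all cases $Z$ is now the sum of $Z_0$ and an irreducible curve, and both its projections have dimension $4$. Put $V=\pi Z_0$.

We first describe the forms on a hyperplane of $\K^5$. Either they are pairwise independent on it, or its equation is a combination of two forms. In the second case we use $\SS$ to move this pair to $\{a,d-a\}$ or $\{a,b\}$. Up to sign, the ten forms are then
\begin{equation}\label{eq:nf}
\mu\pm f_1,\qquad\mu\pm f_2,\qquad\mu\pm f_3,\qquad\chi+\tfrac12(\pm f_1\pm f_2\pm f_3),
\end{equation}
the last four having an odd number of minus signs. The pair is $\mu\pm f_1$, and explicitly:
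$$
\begin{array}{c|c|c|c}
\text{pair}&\mu&f_1,\ f_2,\ f_3&\text{the four $\chi$-forms}\\ \hline
a,\ d-a&d/2&a-\mu,\ b-\mu,\ c-\mu&e-a,\ e-b,\ e-c,\ s\\
a,\ b&(a-b)/2&(a+b)/2,\ d-f_1,\ e-f_1&-c,\ d-c,\ e-c,\ s
\end{array}
$$
The hyperplane is $f_1=\gamma\mu$ for some $\gamma\in\K$, or else $\mu=0$. Group the forms into \emph{classes} of forms proportional on it. The only classes with two elements are pairs $\mu\pm f_i$, and by Proposition~\ref{prop:loc} the \emph{class sum} $\sum\sigma_\al\al$ of such a pair is $\pm2f_i$. Up to sign, the non-zero restrictions of the class sums are as follows:
\begin{equation}\label{eq:list}
\begin{array}{ll}
\text{no dependent pair:}&\text{the ten forms;}\\
f_1=\gamma\mu,\ \gamma\ne0:&2\gamma\mu\text{ and the last eight forms in \eqref{eq:nf};}\\
f_1=0:&\text{the last eight forms;}\\
\mu=0:&2f_1,\ 2f_2,\ 2f_3\text{ and the $\chi$-forms.}
\end{array}
\end{equation}
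Each list still spans the dual of the hyperplane after the removal of any one member. Each member gives a pole of the Hessian of $\varphi$ on the hyperplane.

Choose a branch at infinity of the curve on which $z$ is unbounded modulo $V$. Write it as a Puiseux series $Y=\tau v+\delta(\tau)$, where $v\notin Z_0$ and the exponents in $\delta$ are less than $1$. Let $\Pi=Z_0\oplus\K v$, with points $\xi+\tau v$. Substitute this series in \eqref{eq:far} and sort by total degree in $(\xi,\tau)$. By Taylor's formula in $\delta$, each homogeneous component of each side is an algebraic function on $\Pi$. Corresponding components are equal.

\emph{The maps $\pi,\pi'$ are injective on $\Pi$.} Suppose that $\pi'$ is not. Changing $v$ modulo $Z_0$, we may assume $\pi'v=0$. The components on the right are then sums of powers of $\tau$ times functions of $\xi$. So they are regular and unramified along every hyperplane which contains neither $v$ nor $Z_0$. If $\pi v\notin V$, then by \eqref{eq:list} the leading component on the left has a pole along such a hyperplane, a contradiction.

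Suppose that $\pi v\in V$. A translation by the $V$-part of $\pi\delta$ preserves regularity, so we may assume that $\pi\delta$ has values in a complement of $V$. By the choice of the branch, $\pi\delta=\tau^\lambda v_1+\cdots$ with $\lambda>0$. By \eqref{eq:list} for the hyperplane $V+\K v_1$, the Hessian of $\varphi$ in the directions of $V$ has a pole there along some $\al=0$ with $\al(\pi v)\ne0$. In the variable $\xi_1=\pi\xi+\tau\pi v$, all coefficients of $H(\xi_1+\pi\delta)$ are regular along $\al(\xi_1)=0$. But the coefficient of $\tau^{n\lambda}$ in degree $-1-n$ is the $n$-th Taylor coefficient of that Hessian in the direction $v_1$. The square of the Hessian is rational, and a rational function in the completion of a local ring lies in the ring. So there is no pole, again a contradiction.

Thus $\pi'$ is injective. The first of the two arguments, with the sides exchanged, shows that $\pi$ is injective too.

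For each hyperplane $l=0$ of $\Pi$, let $S_l$ and $S'_l$ be the corresponding class sums on the two sides, with $0$ for an empty class. A form which vanishes on all of $\Pi$ is put in the class of $l=\tau$. If that class has two elements, we take them as the pair in \eqref{eq:nf}. Then
\begin{equation}\label{eq:S}
S_l(z)=S'_l(z')\qquad\text{on }Z,\text{ for every }l .
\end{equation}

To see this, suppose first that $l$ is not a multiple of $\tau$. By Lemma~\ref{lem:plane}, Proposition~\ref{prop:loc} applies at the general point of $l=0$. If $\al=c_\al l$ on $\Pi$, the terms in $l^{-1}$ and $l^{-2}$ of the left-hand side of \eqref{eq:far} are
$$
(\dd l)^2\Big(l^{-1}\sum\sigma_\al c_\al-l^{-2}\sum\sigma_\al\,\al(\pi\delta)\Big).
$$
They determine $S_l$ on $Z$. For $l=\tau$, put $\Psi=\varphi-\sum\sigma_\al\al\log\al$, summed over the class. Homogeneity gives $\dd\Psi_{t\pi\xi}=\dd\Psi_{\pi\xi}-S_\tau\log t$. So the part of \eqref{eq:far} of degree $-2$ in $\xi$, evaluated at the vector $\xi$, is $S_\tau(z)$. This proves \eqref{eq:S}.

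\subsection*{Step 4: recovery of Thomae's relations}
By \eqref{eq:S}, both sides have the same list \eqref{eq:list} on $\Pi$. We distinguish cases by its length.

\emph{Ten members.} The forms at $z$ and $z'$ agree on $Z$, up to order and sign.

\emph{Nine members.} The differences of the $\chi$-forms are $f_2\pm f_3$, $\gamma\mu\pm f_2$ and $\gamma\mu\pm f_3$, up to sign. So $2\gamma\mu$ lies in exactly two dependent triples, with $\mu\pm f_2$ and with $\mu\pm f_3$. There are further dependent triples if and only if $\gamma=\pm1$. If $\gamma\ne\pm1$, it follows that $\mu$ and $\mu'$ are proportional on $\Pi$.

If $\gamma=\pm1$, a form vanishes on $\Pi$ on each side. When $S_\tau$ vanishes on $\Pi$, all classes have one element, and we are in the situation of the previous case. Otherwise $\mu$ and $\mu'$ are both proportional to $\tau$.

So we may assume that $\mu$ and $\mu'$ are proportional on $\Pi$. Comparing triples, we see that the forms $\mu\pm f_2$ agree up to sign with $\mu'\pm f_i'$ on $Z$, for $i=2$ or $3$. The two signs are equal, because the sum is a multiple of $\mu'$ on $\Pi$. Hence $\mu=\pm\mu'$ on $Z$. Also $f_1=\pm f_1'$ by \eqref{eq:S}. Again all ten forms agree up to order and sign.

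\emph{Eight members.} In the lattice generated by the list, the only pairs congruent modulo $2$ are $\mu\pm f_2$ and $\mu\pm f_3$. Their spans meet in the multiples of $\mu$. We conclude as for nine members.

In these three cases the signs are $+$, because all forms are positive at $P$. Lemma~\ref{lem:mono}(i) gives $x'\in\SS x$ at $P$.

\emph{Seven members.} The $\chi$-forms are a basis of the lattice generated by the list, and the three $2f_i$ are congruent modulo $2$. So the $\chi$-forms of the two sides agree up to order and sign. The $2f_i$ are the three combinations of them with two plus and two minus signs, up to sign. Hence the four signs are equal.

At $P$ the $\chi$-forms are all positive in the first row of the table, while only $-c$ is negative in the second. So both sides belong to the same row. In the first row, $\SS$ permutes $e-a,e-b,e-c,s$ arbitrarily. We may therefore assume that $x'-x$ is a multiple of $(1,1,1,2,1)$, and Lemma~\ref{lem:mono}(ii) gives $x'=x$. In the second row, $c=c'$, and the stabiliser of $c$ permutes $d-c,e-c,s$ arbitrarily. We may therefore assume that $c,d,e$ and $a+b$ agree, and Lemma~\ref{lem:mono}(iii) gives $\{a,b\}=\{a',b'\}$.

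In every case $x'\in\SS x$ at $P$. This is an equality between sequences of integers, so it holds for almost all $N$ in the sense of the ultrafilter. That contradicts the definition of $S$, and proves Proposition~\ref{prop:cyl}.\qed

\section{Proof of Theorems~\ref{th:main} and \ref{th:theta}}\label{sec:end}

We have $m\ge4$. By Propositions~\ref{prop:five} and~\ref{prop:cyl}, the variety $Z$ has dimension $4$ and is not a cylinder. These properties pass from $\K$ to almost all members of the sequence $Z$, because a non-zero integer of size $N^{O(1)}$ is non-zero in $\K$. The points $(x,x')$ coming from $S$ have height $N^{1+o(1)}$, so \eqref{eq:DG} gives $\#S\le N^{\theta+o(1)}$. But $S$ is large. This contradiction proves Theorem~\ref{th:theta}. With $\theta=2+2/\sqrt3$ and the lower bound of Section~\ref{sec:fin}, we obtain Theorem~\ref{th:main}.\qed

\section{Postlude: what is missing?}

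The natural statement is $\EE(N)=N^{3+o(1)}$, and we have not proved it unconditionally. Sections~\ref{sec:det}--\ref{sec:cyl} use only $\theta\ge3$. They show that a failure of this statement would put $N^{3+\eta}$ exceptional pairs, for some $\eta>0$ and infinitely many $N$, on a single cubic fourfold which is not a cylinder. Every other variety is excluded above. To close the gap one needs either \eqref{eq:DG} with $\theta=3$, or a list of the cubic fourfolds that satisfy Proposition~\ref{prop:id} together with a count of their points.

The method also says nothing about sparse sets of exceptions. The problem raised in~\cite{KR} of finding a generating set for all relations therefore remains open. Theorem~\ref{th:main} shows, however, that all the relations together produce at most $O(N^{0.155})$ times as many exceptions as the single identity \eqref{eq:quad}.

\def\refname{Bibliography}
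\end{document}
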